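\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ze}{\mathbb Z^2_{\rm even}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cvlaw}{\stackrel{(d)}{\longrightarrow}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

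\begin{document}
\subjclass[2020]{Primary: 82D60; Secondary: 82B44, 60F05.}
\keywords{Directed polymer, critical spatial correlation, supercritical regime,
central limit theorem, free energy.}
\title[Log-normality beyond the critical point]{Log-normality beyond the critical point
for two-dimensional directed polymers with critical spatial correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $1+2$ dimensional directed polymer in a Gaussian environment which is white
in time and has spatial covariance of order $(\log|x|)^a/|x|^2$. Cosco, Cottini and
Donadini showed that the partition function $W_N$ is asymptotically log-normal below a
critical point, and vanishes from that point on. We analyse the second regime. Let
$1/\ell$ be the growth rate of the second moment, so that the critical window is
$N\asymp\ell$. We prove that the log-normal approximation with variance
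$\log\IE[W_N^2]$ holds if and only if $N/\ell=o(\sqrt{\log\log\ell})$. We also prove
that, for $t$ in this same range, the contribution of the first $t$ steps is log-normal
however long the polymer is. This extends the central limit theorem, with its Bessel
variance, to every supercritical temperature. Finally, $-\log W_N$ is of order
$\log\log\ell+N/\ell$ for all $N\ge\ell$, which determines the free energy up to a
constant factor. The results cover all real $a$, as well as independent Gaussian disorder.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be the simple random walk on $\Z^2$, with law $P_x$ and expectation $E_x$ when
$S_0=x$, and let $p_n(x)=P_0(S_n=x)$. The environment is a centered Gaussian field
$\omega$, with law $\IP$ and covariance
\[
\IE[\omega(n,x)\omega(k,y)]=\one_{n=k}\,h(x-y),\qquad h\ge0,\quad h(0)=1 .
\]
At inverse temperature $\beta>0$, the normalized partition functions are
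\[
W_{s,t}(x):=E_x\Big[e^{\sum_{n=s+1}^t\{\beta\omega(n,S_n)-\beta^2/2\}}\Big],
\qquad W_t(x):=W_{0,t}(x).
\]
We omit $x$ when $x=0$, and $W_{s,t}=1$ if $s\ge t$. Thus $W_{t,N}$ is obtained from
$W_N$ by averaging out the environment up to time $t$.

The decay $h(x)\approx|x|^{-2}$ is critical for this model \cite{Lac11}. Cosco, Cottini
and Donadini \cite{CCD} considered
\begin{equation}\label{eq:CCD}
h(x)\sim\frac{(\log|x|)^a}{|x|^2},\quad a>-1,\qquad h=h_0* h_0,\ \ h_0\ge0,\qquad
\beta_N=\frac{2^{\frac{a-1}2}(a+2)\,\hat\beta}{(\log N)^{\frac{a+2}2}} .
\end{equation}
Put $\alpha=-1/(a+2)$ and $\tilde J_\alpha(z)=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$,
where $J_\alpha$ is the Bessel function, and let $z_a$ be its first positive zero. By
\cite[Theorems 1.2 and 1.5]{CCD}, if $\hat\beta<z_a$ then
\begin{equation}\label{eq:CCDthm}
\log\IE[W_N^2]\to\sigma^2(\hat\beta):=-\log\tilde J_\alpha(\hat\beta),\qquad
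\log W_N\cvlaw\cN\big(-\tfrac12\sigma^2(\hat\beta),\sigma^2(\hat\beta)\big),
\end{equation}
and if $\hat\beta\ge z_a$ then $W_N\to0$ in probability. For independent disorder this
dichotomy goes back to Caravenna, Sun and Zygouras \cite{CSZ17}; see also \cite{CD}.

Several works have since appeared. Castillo and Dunlap \cite{CaDu} treat semilinear
equations with the same type of noise. Cao, Rang and Wu \cite{CRW} locate the critical
window through the growth rate of the second moment, and prove that the rescaled kernels
converge there to the critical Stochastic Heat Flow of \cite{CSZ23}. For small-scale
averages of this flow, Gu and Tsai \cite{GT} obtain a central limit theorem with a
$\log\log$ variance and a centering known to leading order; see also \cite{CSZ25}. Above
the critical point, Berger and Cottini \cite{BC} show that diffusive averages vanish, and
find the asymptotics of the logarithm of the free energy. For independent disorder, the
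free energy is known up to a constant factor \cite{BCT,BN}.

Here we address three questions about the regime in which $W_N$ vanishes. Where exactly
does the log-normal approximation break down? What remains of it afterwards? How small is
$W_N$?

\subsection{Main results}
Let $\Ze=\{x\in\Z^2:x_1+x_2\in2\Z\}$ and $m(t):=\sum_{x\in\Ze,\,|x|^2\le t}h(x)$. Our only
further assumption is that, for some $A<\infty$,
\begin{equation}\label{eq:H}
h(x)\le A\,\frac{m(|x|^2)}{|x|^2\log|x|}\qquad\text{for }|x|\ge2 .
\end{equation}
It holds if $h(x)\asymp(\log|x|)^a/|x|^2$ at infinity for some $a\in\mathbb R$, and also
if $h$ has finite support. Define
\[
\lambda_n^2:=\log\IE[W_n^2],\qquad \frac1\ell:=\lim_{n\to\infty}\frac{\lambda_n^2}{n}.
\]
For small $\beta$ the \emph{correlation length} $\ell=\ell(\beta)$ is finite, and it
diverges as $\beta\to0$. The critical window of \cite{CRW} is $N\asymp\ell$. We write
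$\cF_t$ and $\cG_t$ for the $\sigma$-fields generated by the environment at times $\le t$
and at times $>t$.

\begin{theorem}\label{thm:clt}
Let $\beta\to0$ along a sequence, and let $t=t(\beta)$ be integers with
$\liminf\lambda_t>0$. The following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $t/\ell=o\big(\sqrt{\log\log\ell}\,\big)$.
\item $\big(\log W_t+\lambda_t^2/2\big)/\lambda_t\cvlaw\cN(0,1)$.
\item $\displaystyle\sup_{N\ge t}\ \IE\Big[d_{\rm TV}\Big(
\mathrm{Law}\Big(\log\frac{W_N}{W_{t,N}}\,\Big|\,\cG_t\Big),\
\cN\big(-\tfrac12\lambda_t^2,\lambda_t^2\big)\Big)\Big]\longrightarrow0$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) gives the exact range of the log-normal approximation,
which extends strictly beyond the critical window. In (iii) there is no upper bound on
$N$, so the polymer may be arbitrarily deep in the strong disorder regime. In the scaling
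\eqref{eq:CCD} we obtain the following statement, whose case $\xi=1$ is the main theorem
of \cite{CCD}.

\begin{corollary}\label{cor:bessel}
Assume \eqref{eq:CCD} with an arbitrary $\hat\beta>0$. Let $\xi\in(0,1]$ and
$z=\hat\beta\,\xi^{(a+2)/2}$. If $z<z_a$, then
\[
\log\frac{W_N}{W_{\lfloor N^\xi\rfloor,N}}\longrightarrow
\cN\big(-\tfrac12\sigma^2(z),\sigma^2(z)\big)\qquad\text{in total variation.}
\]
If $z\ge z_a$, then $W_N/W_{\lfloor N^\xi\rfloor,N}\to0$ in probability. Moreover, if
$z<z_a$, $\xi<1$ and $x_N\in\Ze$ satisfies $|x_N|=N^{\xi/2+o(1)}$, then
\[
\log W_N(x_N)-\log W_N(0)\cvlaw\cN\big(0,2\sigma^2(z)\big).
\]
\end{corollary}

Our second theorem quantifies the convergence of $W_N$ to zero.

\begin{theorem}\label{thm:decay}
There are $c,C,\beta_0>0$, depending only on $h$, such that for all $\beta\le\beta_0$ and
all $N\ge\ell$,
\begin{equation}\label{eq:decay}
-\Big(\frac12-c\Big)\frac N\ell-C\ \le\ \IE[\log W_N]+\frac12\log\log\ell\ \le\
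-c\,\frac N\ell+C ,
\end{equation}
and $\Var(\log W_N)\le\log\log\ell+CN/\ell$. In particular, the free energy
$\mathtt F(\beta)=\lim_N N^{-1}\IE[\log W_N]$ satisfies
\[
c\le-\ell(\beta)\,\mathtt F(\beta)\le\tfrac12-c .
\]
Furthermore, if $\beta\to0$ and $\ell\le N=o(\ell\log\log\ell)$, then
$(\log W_N-\IE[\log W_N])/\sqrt{\log\log\ell}$ converges to $\cN(0,1)$ in total
variation.
\end{theorem}

The gap between $\frac12-c$ and $\frac12$ in \eqref{eq:decay} is what produces the
threshold in Theorem \ref{thm:clt}.

\begin{remark}
For independent disorder, $\ell$ solves
$(e^{\beta^2}-1)\sum_{n\ge1}e^{-n/\ell}p_{2n}(0)=1$, so $\ell\asymp e^{\pi/\beta^2}$.
With $t=N$ and $\beta^2=\pi/(\log N-\vartheta_N)$, condition (i) reads
$\vartheta_N-\frac12\log\log\log N\to-\infty$.
\end{remark}

\subsection{Second moment estimates}
Throughout, $c$ and $C$ are positive constants that may change from line to line. They
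depend on $h$ and on explicitly fixed parameters, but never on $\beta$ or on the times.
We always take $\beta$ smaller than a threshold with the same dependence.

\begin{theorem}\label{thm:second}
For $1\le n\le\ell$, we have $\lambda_n^2=\log\log\ell-\log\log(e+\ell/n)+O(1)$. For fixed
$\delta>0$ and all $n\ge\ell$,
\[
n/\ell-C\le\lambda_n^2-\log\log\ell\le(1+\delta)\,n/\ell+C_\delta ,
\]
and $\IE[W_n(x)W_n]\ge c\,e^{n/\ell}$ for all $x\in\Ze$ with $|x|^2\le\ell$.
\end{theorem}

\subsection{A central limit theorem}
We use two known facts about a convex Lipschitz function $F$ of a finite-dimensional
Gaussian vector. By Chen's theorem \cite[Theorem 1]{Chen}, the map
$q\mapsto q^{-1}\log\IE[e^{qF}]$, extended by $\IE[F]$ at $q=0$, is convex on $\mathbb R$.
By Ehrhard's inequality \cite{Ehr}, the map $x\mapsto\Phi^{-1}(\IP(F\le x))$ is concave,
where $\Phi$ is the standard normal distribution function. Chen's theorem was applied to
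moment comparisons for polymers by Liu and Xie \cite{LX}. It reduces log-normality to a
comparison between the moments of orders $2$ and $-1$.

\begin{theorem}[Log-normality criterion]\label{thm:general}
Let $Z$ be a finite positive linear combination of exponentials of jointly Gaussian
variables, with $\IE[Z]=1$. Put $\lambda^2=\log\IE[Z^2]$ and
$\dd=\lambda^2-\log\IE[Z^{-1}]$. Then
\begin{equation}\label{eq:chen}
\IE[Z^q]\le\IE[Z^2]^{\frac{q(q-1)}2}\ \ (q<0),\qquad
0\le\IE[\log Z]+\tfrac12\lambda^2\le\dd,\qquad \Var(\log Z)\le\lambda^2 .
\end{equation}
For a sequence of such variables:
\begin{enumerate}[label=\rm(\alph*)]
\item if $\liminf\lambda>0$ and $\dd/\lambda\to0$, then
$(\log Z+\lambda^2/2)/\lambda\cvlaw\cN(0,1)$;
\item if $\liminf\lambda>0$ and $\dd/\lambda^2\to0$, then
$(\log Z-\IE[\log Z])/\lambda\cvlaw\cN(0,1)$;
\item if increasing affine images of $\log Z$ converge to $\cN(0,1)$ in law, they converge
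in total variation.
\end{enumerate}
\end{theorem}

\begin{proof}
The variable $\log Z$ is a convex Lipschitz function of a Gaussian vector. Hence
$k(q):=q^{-1}\log\IE[Z^q]-(q-1)\lambda^2/2$ is convex. It vanishes at $1$ and $2$, so it is
nonnegative and nonincreasing on $(-\infty,1]$. Now $k(-1)=\dd$,
$k(0)=\IE[\log Z]+\lambda^2/2$ and $2k'(0)=\Var(\log Z)-\lambda^2$, which gives
\eqref{eq:chen}. For $|q|\le1/2$ we get $0\le k(q)\le\dd$ and $|k(q)-k(0)|\le2\dd|q|$. Since
\[
\log\IE\big[e^{b(\log Z+\lambda^2/2)/\lambda}\big]=b^2/2+(b/\lambda)\,k(b/\lambda),
\]
in cases (a) and (b) the moment generating functions converge on a neighborhood of $0$.
In case (c), the concave functions given by Ehrhard's inequality converge to the
identity. Their derivatives therefore converge to $1$, the densities converge almost
everywhere, and Scheff\'e's lemma applies.
\end{proof}

By monotone approximation, the first inequality in \eqref{eq:chen} extends to countable
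positive combinations with finite second moment.

\subsection*{Structure of the paper.}
Section \ref{sec:second} proves Theorem \ref{thm:second}. Section \ref{sec:incr} bounds
$\dd$ for $Z=W_n$. Section \ref{sec:dec} shows that $W_N\approx W_tW_{t,N}$ for $t\ll\ell$,
uniformly in $N$. Theorem \ref{thm:decay} is proved in Section \ref{sec:decay}, and Theorem
\ref{thm:clt} and its corollary in Section \ref{sec:end}. Section \ref{sec:open} lists what
we leave open.

\section{Second moment computations}\label{sec:second}
In this section functions are defined on $\Ze$, and $\langle f,g\rangle=\sum_xf(x)g(x)$.
Let $S'$ be an independent copy of $S$, and set
\[
X_n=S_n-S_n',\qquad L_n=\beta^2\sum_{k=1}^nh(X_k),\qquad
V=e^{\beta^2h}-1\in[\beta^2h,2\beta^2h].
\]
We write $E_x^{\otimes2}$ for the expectation with $X_0=x$. In the expansion of
$e^{L_n}=\prod_{k\le n}(1+V(X_k))$, a factor $V(X_k)$ is called an \emph{interaction} at
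time $k$. Put
\[
u_n(x):=\IE[W_n(x)W_n]=E_x^{\otimes2}[e^{L_n}],\qquad
Q_n(x,y):=E_x^{\otimes2}[e^{L_n};X_n=y].
\]
Then $u_n$ is nondecreasing in $n$, and $1\le u_n(x)\le u_n(0)\le e^{\beta^2n}$. By the
Markov property $u_n(0)$ is submultiplicative. So $\ell$ is well defined,
$\ell\ge\beta^{-2}$, and $u_n(0)\ge e^{n/\ell}$.

We shall use the standard bounds
\begin{equation}\label{eq:rw}
p_n(y)+\sqrt n\,|p_n(y+z)-p_n(y)|\le\frac Cn e^{-c|y|^2/n},\qquad p_{2n}(x)\ge\frac cn ,
\end{equation}
valid for $n\ge1$, $y\in\Z^2$ and $x,z\in\Ze$ with $|z|\le2$ and $|x|^2\le n$. Assumption
\eqref{eq:H} gives $m(2t)\le(1+C/\log t)\,m(t)$ for $t\ge2$. Iterating this, we get
\begin{equation}\label{eq:m}
m(t)\le Cm(\sqrt t),\qquad \sup_{x\in\Ze,\,|x|^2>t}h(x)\le\frac{Cm(t)}{t\log t}\qquad(t\ge2).
\end{equation}

\subsection{Technical tools for the second moment}
For real $2\le t<\ell$, let $\theta_t:=\log(\ell/t)$ and
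\[
G_t:=\sum_{n\ge1}e^{-n/t}p_{2n},\qquad
w_t:=(1-e^{-1/t})\sum_{n\ge0}e^{-n/t}u_n=\sum_{j\ge0}(G_tV)^j1 .
\]
Here $G_t$ acts by convolution and $V$ by multiplication, and the last identity is the
expansion in interactions. Set
\[
g_t:=Vw_t,\qquad g_t^0(x):=g_t(x)\one_{|x|^2\le t},\qquad \eps_t:=\|g_t^0\|_1 .
\]
The number $\eps_t$ is the effective strength of the disorder at time scale $t$. We have
$V\le\eps_t$, $\|G_t\|_1\le t$, $w_t=1+G_t*g_t$ and, since $u_n$ is nondecreasing,
\begin{equation}\label{eq:uw}
u_n\le e^{n/t}w_t,\qquad u_n-1\le e^{n/t}(w_t-1).
\end{equation}

\begin{lemma}\label{lem:eps}
We have $\ell<\infty$, and $\eps_t\to\infty$ as $t\uparrow\ell$. For $2\le t<\ell$, we have
$w_t(0)\ge c\,\eps_t\log\ell$ and $t\partial_tw_t\le C\eps_tw_t$, as well as
\begin{gather}
\langle|f|,g_t\rangle\le C\eps_t\big(\|f\|_\infty+\|f\|_1/t\big)\quad\text{for every }f,
\label{eq:key}\\
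w_t\le1+G_t*g^0_t+\frac{C\eps_t}{\log t},\qquad
G_t*g_t^0(x)\le\frac{C\eps_t\,t}{|x|^2}\quad\text{if }|x|^2\ge4t. \label{eq:far}
\end{gather}
Finally, fix $\delta>0$. If $\theta_t\ge\delta$, then
\begin{equation}\label{eq:eps}
\eps_t\le C/\theta_t,\qquad w_t(0)\asymp(\log\ell)/\theta_t .
\end{equation}
\end{lemma}

\begin{proof}
For $r<\ell$ we have $G_rVw_r\le w_r$. The Schur test with weight $w_r$ gives the
Birman--Schwinger inequality
\begin{equation}\label{eq:BS}
\langle Vf,G_r*(Vf)\rangle\le\langle Vf,f\rangle\qquad\text{for finitely supported }f .
\end{equation}
Take $r=t$ and $f=\one_{|x|^2\le\sqrt t}$. For large $t$, $G_t(z)\ge c\log t$ when
$|z|^2\le4\sqrt t$. With \eqref{eq:m} we obtain $\beta^2m(t)\log t\le C$, a bound that is
trivial for bounded $t$. Hence $\ell<\infty$ and $\beta^2m(\ell)\le C/\log\ell$.

Next, by \eqref{eq:m} and $w_t\le w_t(0)$,
\[
w_t(0)=1+\langle G_t,g_t\rangle\le1+C\eps_t\log t+C\beta^2m(t)\,w_t(0).
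\]
The last term can be absorbed in the left-hand side. Multiplying by $\beta^2m(t)$, and
using $\beta^2m(t)\le\eps_t\le2\beta^2m(t)w_t(0)$, we find
\begin{equation}\label{eq:w0}
\beta^2m(t)\,w_t(0)\asymp\eps_t .
\end{equation}
In particular $w_t(0)\ge c\,\eps_t\log\ell$, and $g_t-g_t^0\le C\eps_t/(t\log t)$ by
\eqref{eq:m}. Together with $p_{2n}(z)\le C/|z|^2$, this proves \eqref{eq:key} and
\eqref{eq:far}.

The kernel $H_t=t\partial_tG_t=\sum_n(n/t)e^{-n/t}p_{2n}$ satisfies $\|H_t\|_\infty\le C$ and
$\|H_t\|_1\le Ct$. By \eqref{eq:key},
\[
t\partial_tw_t=\sum_{j\ge0}(G_tV)^j(H_t*g_t)\le C\eps_tw_t .
\]
By \eqref{eq:w0}, it follows that $-t\partial_t(1/w_t(0))\le C\beta^2m(\ell)$. Since
$u_n(0)\ge e^{n/\ell}$, both $w_t(0)$ and $\eps_t$ diverge as $t\uparrow\ell$. Integrating
from $t$ to $\ell$ gives $1/w_t(0)\le C\beta^2m(\ell)\theta_t$. This is the lower bound on
$w_t(0)$ in \eqref{eq:eps}. As $w_2(0)\le C$, it also shows that
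$\beta^2m(\ell)\asymp1/\log\ell$.

Now use \eqref{eq:BS} with $f=w_t\one_{|x|^2\le t}$ and $t<r<\ell$:
\[
\langle g_t^0,G_r*g_t^0\rangle\le\langle g_t^0,w_t\rangle
\le\eps_t+\langle g_t^0,G_t*g_t^0\rangle+C\eps_t^2/\log t .
\]
If $|z|^2\le4t$ and $v\ge t$, then $H_v(z)\ge c$ by \eqref{eq:rw}. Thus
$(G_r-G_t)(z)\ge c\log(r/t)$. Letting $r\uparrow\ell$ we get
$c\,\theta_t\eps_t\le1+C\eps_t/\log t$. When $\theta_t\ge\delta$ and $\beta$ is small,
$\theta_t\log t$ is large, so $\eps_t\le C/\theta_t$. The upper bound on $w_t(0)$ follows
from \eqref{eq:w0} for $t\ge\sqrt\ell$, and by monotonicity for smaller $t$.
\end{proof}

From now on $c_0\in(0,\frac1{12}]$ is a fixed small constant. By \eqref{eq:eps}, its choice
makes $\eps_t$ as small as we need for $t\le2c_0\ell$.

\begin{lemma}[Kernel bounds]\label{lem:kernel}
Let $2\le n\le c_0\ell$, $\Omega=e^{(|S_n-S_0|+|S_n'-S_0'|)/\sqrt n}$ and
$K_n(x,y)=E_x^{\otimes2}[\Omega\,(e^{L_n}-1);X_n=y]$. With $\bar w_n:=(1+C\eps_n)w_n$,
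\begin{gather*}
K_n(x,y)\le\frac Cn\big(\bar w_n(x)\bar w_n(y)-1\big),\qquad
\sum_xK_n(x,y)\le C\big(\bar w_n(y)-1\big),\\
Q_n(x,y)\le E_x^{\otimes2}[\Omega\,e^{L_n};X_n=y]\le\frac Cn\,\bar w_n(x)\bar w_n(y).
\end{gather*}
\end{lemma}

\begin{proof}
For $1\le k\le n$ and two walks started at $0$, let
$\bar p_k(z)=E^{\otimes2}[e^{(|S_k|+|S_k'|)/\sqrt n};X_k=z]$. This kernel is symmetric. By
\eqref{eq:rw}, $\|\bar p_k-p_{2k}\|_1$ and $k\|\bar p_k-p_{2k}\|_\infty$ are at most
$C\sqrt{k/n}$. Hence $\bar G:=\sum_{k\le n}e^{-k/n}\bar p_k$ satisfies
$\bar G*g_n\le w_n-1+C\eps_n$, by \eqref{eq:key}. So $\tilde w=w_n/(1-C\eps_n)$ satisfies
$1+\bar GV\tilde w\le\tilde w$, and $U:=\sum_{j\ge0}(\bar GV)^j1\le\tilde w$.

Expanding in interactions and using the triangle inequality in $\Omega$,
\[
E_x^{\otimes2}[\Omega\,(e^{L_{n-1}}-1);X_n=y]\le
\sum_{j\ge1}\ \sum_{\substack{k_0+\dots+k_j=n\\k_i\ge1}}
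\bar p_{k_0}V\bar p_{k_1}\cdots V\bar p_{k_j}(x,y).
\]
Multiply by $n=\sum_ik_i$, and in the $i$-th term bound $k_i\bar p_{k_i}$ by $C$. The chain
splits in two, and $k_i$ is determined by the other lengths. Inserting
$e\prod_{i'\ne i}e^{-k_{i'}/n}\ge1$ and summing freely gives at most $C(U(x)U(y)-1)$. If we
instead sum over $x$ and use $\|\bar p_{k_0}\|_1\le C$, we get at most $C(U(y)-1)$. To
conclude, write $e^{L_n}-1=(1+V(X_n))(e^{L_{n-1}}-1)+V(X_n)$, and recall that $V\le\eps_n$,
$\bar p_n\le C/n$ and $\|\bar p_n\|_1\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
The upper bounds follow from \eqref{eq:uw} and \eqref{eq:eps}, with $t=\max(2,n/2)$ if
$n\le\ell$ and $t=\ell/(1+\delta)$ otherwise.

For an integer $2\le r\le c_0\ell$, the derivative bound in Lemma \ref{lem:eps} gives
$w_{2r}\le2w_r$. Splitting the series that defines $w_r$ at $6r$ gives
$w_r\le u_{6r}+2e^{-3}w_{2r}$. Therefore $w_r\le2u_{6r}$. With $r=\lfloor c_0n\rfloor$ and
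\eqref{eq:eps}, this is the lower bound for $n\le\ell$; it is trivial if $r<2$.

Now let $n\ge\ell$, $r=\lfloor c_0\ell\rfloor$ and $n'=n-6r$. We apply Lemma
\ref{lem:kernel} to the last $r$ steps:
\[
Q_{n'}(x,y)\le\frac C\ell\,w_r(y)\sum_zQ_{n'-r}(x,z)u_{6r}(z)\le\frac C\ell\,w_r(y)\,u_n(x).
\]
Let $t\in[\ell/2,\ell)$. We have $\|G_t*G_r\|_\infty\le C\ell$ and $\|G_t*G_r\|_1\le\ell^2$.
So \eqref{eq:key} gives $G_t*w_r\le C\ell$, and hence
$\langle w_r,G_t*g_t^0\rangle\le C\ell\eps_t$. Splitting the series for $w_t$ at $n'$ and
using \eqref{eq:far},
\[
w_t(x)\le u_{n'}(x)+e^{-n'/t}\sum_yQ_{n'}(x,y)w_t(y)
\le u_n(x)\big(1+Ce^{-n/\ell}(1+\eps_t)\big).
\]
Divide by $\eps_t$ and let $t\uparrow\ell$. This gives
$u_n(x)\ge c\,e^{n/\ell}\liminf_{t\uparrow\ell}w_t(x)/\eps_t$. Finally
$w_t(0)\ge c\,\eps_t\log\ell$, and $w_t(x)\ge G_t*g_t^0(x)\ge c\,\eps_t$ if $|x|^2\le\ell$.
\qed

\section{Estimates on the increments}\label{sec:incr}
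Every measure on $\Z^2$ below is carried by a single parity class. For a probability
measure $\mu$, let
\[
Z_{s,t}(\mu;y):=\sum_x\mu(x)\,E\Big[e^{\sum_{n=s+1}^t\{\beta\omega(n,S_n)-\beta^2/2\}}
\one_{S_t=y}\,\Big|\,S_s=x\Big],
\]
where the walk is started from $x$ at time $s$, and let
$Z_{s,t}(\mu)=\sum_yZ_{s,t}(\mu;y)$. The endpoint distribution of the polymer is
$\mu_t:=Z_{0,t}(\delta_0;\cdot)/W_t$. Thus $W_t=W_sZ_{s,t}(\mu_s)$ and
$W_{s,t}=Z_{s,t}(p_s)$. We measure the roughness and the spread of $\mu$ at time scale $s$ by
\[
R_s(\mu):=1+\sum_{k=1}^s\sqrt{s/k}\,\|p_k*\mu\|_2^2,\qquad
\Lambda_s(\mu):=R_s(\mu)+\sum_x\mu(x)e^{2|x|/\sqrt s}.
\]
For $0<\eta\le1/2$ we have
\begin{equation}\label{eq:rough}
\begin{gathered}
\sum_{k\le s}\|p_k*\mu\|_2^2\le C\big(1+\log R_s(\mu)\big),\\
\sum_{k\le t}(t/k)^\eta\|p_k*\mu\|_2^2\le\frac C\eta\Big(1+\frac ts R_s(\mu)^2\Big)^\eta .
\end{gathered}
\end{equation}
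Indeed, use the definition of $R_s$ for $k\le s/R_s(\mu)^2$, and $\|p_k*\mu\|_2^2\le C/k$ for
larger $k$.

Write $\check\mu(x)=\mu(-x)$. Then $\|\mu*\check\mu*p_{2k}\|_\infty=\|p_k*\mu\|_2^2$. So, for
$2\le n\le c_0\ell$, \eqref{eq:key} gives
\begin{equation}\label{eq:energy}
\cE_n(\mu):=\langle\mu*\check\mu,\bar w_n\rangle
\le1+C\eps_n\Big(1+\sum_{k\le n}\|p_k*\mu\|_2^2\Big).
\end{equation}
In particular $\langle p_{2k},\bar w_n\rangle=\cE_n(p_k)\le C\log(e+n/k)$, whence
\begin{equation}\label{eq:smooth}
\frac1n\sum_{k\le2n}\sqrt{n/k}\,\langle p_{2k},\bar w_n\rangle\le C .
\end{equation}

\subsection{Higher moments}
For an integer $q\ge2$ and independent walks $S^1,\dots,S^q$ started from $\mu$,
\[
\IE[Z_{0,n}(\mu)^q]=E_\mu^{\otimes q}\Big[\prod_{k\le n}\prod_{i<j}
\big(1+V(S_k^i-S_k^j)\big)\Big].
\]
Expand the product. In each term, list the interactions by increasing time, breaking ties
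by a fixed order on the pairs. A \emph{block} is a maximal run of interactions of the same
pair. Let $\Sigma_b$ be the sum of the terms with $b$ blocks. The proof of the next lemma
adapts the diagram bounds of Cosco and Zeitouni \cite{CZ}.

\begin{lemma}\label{lem:blocks}
For $b,n,s\ge1$, $2\le t<\ell$ and $0<\eta\le1/2$,
\begin{equation}\label{eq:blocks}
\Sigma_b\le e^{n/t}\Big(1+\frac tsR_s(\mu)^2\Big)^\eta\Big(\frac{Cq^2\eps_t}\eta\Big)^b ,
\end{equation}
where $C$ depends only on $h$. Consequently, for fixed $q\in\mathbb R$ and $\delta,M>0$,
\begin{equation}\label{eq:mom}
c\,R_s(\mu)^{-\delta}\le\IE[Z_{0,n}(\mu)^q]\le C\,R_s(\mu)^\delta
\qquad\text{if }n\le M\min(s,\ell).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_i$ and $\tau_i'$ be the first and last times of block $i$, with $\tau_0'=0$, and
let $k_i=\tau_i-\tau_{i-1}'\ge0$. Multiply each term by $e^{(n-\tau_b')/t}\ge1$ and drop the
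constraint $\tau_b'\le n$. Fix the pairs, in at most $q^{2b}$ ways, and the gaps $k_i$. We
integrate out the blocks starting from the last one.

Summing over the interior of block $i$ with weight $e^{-(\tau_i'-\tau_i)/t}$ produces $g_t$,
evaluated at the relative position of the pair at time $\tau_i$. If $i\ge2$, one walk of
this pair does not belong to block $i-1$. Its increments during $(\tau'_{i-2},\tau_i]$ are
independent of its partner and of all earlier factors, and there are at least
$k_{i-1}+k_i$ of them. By \eqref{eq:key}, averaging over them gives at most
$C\eps_t\,\kappa(k_{i-1},k_i)$, where $\kappa(k,k')=(1+k+k')^{-1}+t^{-1}$. For $i=1$ we get
$C\eps_t(\|p_{k_1}*\mu\|_2^2+t^{-1})$ instead.

Let $f(k)=\max(1,t/(1+k))^\eta$. Considering $k'\le k$, $k<k'\le t$ and $k'>t$ separately,
\[
\sum_{k'\ge0}e^{-k'/t}\kappa(k,k')f(k')\le\frac C\eta f(k).
\]
Insert $f(k_b)\ge1$ and sum over $k_b,\dots,k_2$ in turn. Then sum over $k_1\ge1$ with
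\eqref{eq:rough}. This proves \eqref{eq:blocks}.

For \eqref{eq:mom}, take $\eta=\min(\delta,1)/2$ and $t=\max(2,\min(s,c\ell))$, with $c$ so
small that the series in $b$ has ratio at most $1/2$. This gives the upper bound for
integer $q$, hence for all $q\ge0$. It extends to $q<0$ by \eqref{eq:chen}, as $\delta$ is
arbitrary. The lower bound follows from $\IE[Z^q]\,\IE[Z^{-q}]\ge1$.
\end{proof}

\subsection{The endpoint distribution}
\begin{lemma}\label{lem:end}
For fixed $q\in\mathbb R$ and all $1\le t\le c_0\ell$, we have
$\IE[W_t^q\Lambda_t(\mu_t)^{1/2}]\le C\,\IE[W_t^q]$.
\end{lemma}

\begin{proof}
Let $x_t$ be the ratio of the two expectations. It is bounded for $t\le16$. For $t>16$, put
$s=\lfloor t/4\rfloor$, $n=t-s$, $Z=W_t/W_s$ and $\Lambda=\Lambda_s(\mu_s)$. Since $t\ge4s$,
\[
\IE\Big[Z\sum_y\mu_t(y)e^{2|y|/\sqrt t}\,\Big|\,\cF_s\Big]
\le C\sum_x\mu_s(x)e^{|x|/\sqrt s}\le C\Lambda^{1/2}.
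\]
By Lemma \ref{lem:kernel},
\[
\IE\big[Z^2\|p_k*\mu_t\|_2^2\,\big|\,\cF_s\big]
=\sum_{x,y}(\mu_s*\check\mu_s)(x)\,Q_n(x,y)\,p_{2k}(y)
\le\frac Cn\,\cE_n(\mu_s)\langle p_{2k},\bar w_n\rangle .
\]
With \eqref{eq:rough}--\eqref{eq:smooth} and \eqref{eq:mom}, this gives
$\IE[Z^2R_t(\mu_t)\,|\,\cF_s]\le C\Lambda^{1/2}$. We now apply the Cauchy--Schwarz inequality
to the two parts of $\Lambda_t$, and use \eqref{eq:mom} with exponents $2q-1$, $2q-2$ and $q$:
\[
\IE[Z^q\Lambda_t(\mu_t)^{1/2}\,|\,\cF_s]\le C\Lambda^{1/3},\qquad
\IE[Z^q\,|\,\cF_s]\ge c\Lambda^{-1/24}.
\]
Jensen's inequality under the probability measure with density proportional to $W_s^q$
yields $x_t\le Cx_s^{2/3}x_s^{1/12}=Cx_s^{3/4}$. By induction, $x_t$ is bounded.
\end{proof}

\subsection{Comparison of the moments of orders $2$ and $-1$}
As in \cite{CD,CCD,GT}, we cut time into windows that each carry a small variance.

\begin{proposition}\label{prop:defect}
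Let $\dd_n=\lambda_n^2-\log\IE[W_n^{-1}]$. There is $c_1>0$ such that
$\dd_n\le C(\log(\ell/n))^{-1/2}$ for $1\le n\le c_1\ell$. For all $n$, we have
$\dd_n\le C(1+n/\ell)$.
\end{proposition}

\begin{proof}
Let $2\le t\le c_1\ell$, where $c_1\le c_0$ is small, so that $\theta=\theta_t$ is large. Put
$s=\lceil te^{-\sqrt\theta}\rceil<t$, $Z=W_t/W_s$ and $\Lambda=\Lambda_s(\mu_s)$. The
conditional expectation of $(Z-1)^3$ is the sum of those terms of the expansion for $q=3$
that involve at least two different pairs. By \eqref{eq:blocks} with $\eta=\theta^{-1/2}$,
and \eqref{eq:eps},
\[
\IE[(Z-1)^3\,|\,\cF_s]\le C\Lambda^{1/2}\sum_{b\ge2}(C\theta^{-1/2})^b
\le C\Lambda^{1/2}/\theta .
\]
Decomposing at the first interaction,
\[
\IE[(Z-1)^2\,|\,\cF_s]=\sum_{k=1}^{t-s}\langle\mu_s*\check\mu_s*p_{2k},Vu_{t-s-k}\rangle,
\qquad Vu_{t-s-k}\le e\,g_t .
\]
By \eqref{eq:key} and \eqref{eq:rough}, the terms with $k\le s$ sum to at most
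$C\eps_t(1+\log\Lambda)$. For $k>s$ we replace $\mu_s*\check\mu_s*p_{2k}$ by $p_{2k}$. Since
$\sum_x\mu_s(x)|x|\le\sqrt s\log\Lambda$, the error is at most
$C\eps_t\sqrt s\,k^{-3/2}\log\Lambda$, by \eqref{eq:rw} and \eqref{eq:key}. Hence there is a
deterministic $v\ge0$ such that
\[
\IE[(Z-1)^2\,|\,\cF_s]=v+O(\Lambda^{1/2}/\theta).
\]
As $Z^{-1}\ge1-(Z-1)+(Z-1)^2-(Z-1)^3$, we conclude that
\[
\IE[Z^2\,|\,\cF_s]\le1+v+C\Lambda^{1/2}/\theta,\qquad
\IE[Z^{-1}\,|\,\cF_s]\ge1+v-C\Lambda^{1/2}/\theta .
\]
Lemma \ref{lem:end} with $q=2$ and $q=-1$ now gives $\dd_t\le\dd_s+C/\theta_t$.

We iterate this from $t=n$ until $s=1$. At every step but the last,
$\theta_s\ge\theta_t+\frac12\sqrt{\theta_t}$, so $\sqrt\theta$ increases by at least $1/5$.
The errors thus sum to at most $C\theta_n^{-1/2}$. Also $\dd_1\le\beta^2\le C/\log\ell$, and
the first claim follows. For $n>n_1:=\lfloor c_1\ell\rfloor$, we use that $W_n^{-1}$ is a
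submartingale. This gives $\dd_n\le\dd_{n_1}+\lambda_n^2-\lambda_{n_1}^2$, and Theorem
\ref{thm:second} concludes the proof.
\end{proof}

\section{The decoupling argument}\label{sec:dec}
Fix $N$, and let $\varphi_n(x):=Z_{n,N}(\delta_x)$, with $\varphi_n\equiv1$ for $n\ge N$. This
field is $\cG_n$-measurable and stationary in $x$. For $t\le N$,
\begin{equation}\label{eq:split}
W_N=W_t\,\langle\mu_t,\varphi_t\rangle,\qquad W_{t,N}=\langle p_t,\varphi_t\rangle ,
\end{equation}
where the sums run over the parity class of $t$. The $L^2$ decoupling of \cite{CD,CCD} is
not available here, because the second moment of $\varphi_t$ grows exponentially with $N$. We
control the field relative to its own local average instead.

\begin{proposition}\label{prop:dec}
Suppose that $\beta\to0$, $t\to\infty$ and $t/\ell\to0$, and fix $M$. Then
$\langle\mu,\varphi_t\rangle/\langle p_t,\varphi_t\rangle\to1$ in probability, uniformly in
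$N\ge t$ and in probability measures $\mu$ on the parity class of $t$ with
$\Lambda_t(\mu)\le M$. Consequently, uniformly in $N\ge t$,
\begin{equation}\label{eq:dec}
\frac{W_N}{W_t\,W_{t,N}}\longrightarrow1\qquad\text{in probability.}
\end{equation}
\end{proposition}

Let $s\le c_0\ell$ be an even integer, larger than a suitable absolute constant. Let $\gamma$
be the probability measure on $\Ze$ proportional to $e^{-|x|/\sqrt s}$. Then
$p_s\le C\gamma$ and $p_s*\gamma\asymp\gamma$. On $\Ze$, define
\[
Y_n(z):=(\gamma*\varphi_n)(z),\qquad Y_n:=Y_n(0),\qquad
\bar Y_n:=\langle p_s*\gamma,\varphi_n\rangle,\qquad \nu_n:=\gamma\varphi_n/Y_n .
\]
Thus $\nu_n$ is a probability measure, $\bar Y_n\asymp Y_n$, and
$\IE[Y_n\,|\,\cG_{n+s}]=\bar Y_{n+s}$.

We have $\varphi_n(x)=\sum_yZ(x,y)\varphi_{n+s}(y)$, where $Z(x,y)$ denotes
$Z_{n,n+s}(\delta_x;y)$ with the disorder switched off after time $N$. Since $h\ge0$, the
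covariances of the $Z(x,y)$ are nonnegative, and switching off the disorder decreases them.
By translation invariance,
\begin{equation}\label{eq:cov}
\sum_{z\in\Ze}e^{\frac{|y-x-z|+|y'-x'-z|}{\sqrt s}}\Cov\big(Z(x+z,y),Z(x'+z,y')\big)
\le K_s(x-x',y-y').
\end{equation}
With second moments in place of covariances, the sum is at most
$Cs^{-1}\bar w_s(x-x')\bar w_s(y-y')$, by Lemma \ref{lem:kernel}.

\begin{lemma}\label{lem:flat}
Uniformly in $N$, $s$ and $n\ge s$,
\begin{gather*}
\IE[\log R_s(\nu_n)]\le C,\qquad \IE\big[\log(1+Y_{n+s}/Y_n)\big]\le C,\\
\IP\big(\langle p_s,\varphi_n\rangle<c\,Y_n\big)\le C\eps_s .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: roughness.} Let $n\ge0$ and $\cE=\cE_s(\nu_{n+s})$. By \eqref{eq:rough} and
\eqref{eq:energy},
\begin{equation}\label{eq:E}
\cE\le1+C\eps_s\big(1+\log R_s(\nu_{n+s})\big).
\end{equation}
We have
\[
\frac{\gamma(x)\varphi_n(x)}{Y_{n+s}}=\sum_y\frac{\gamma(x)}{\gamma(y)}Z(x,y)\nu_{n+s}(y)
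\le\zeta(x):=\sum_ye^{|x-y|/\sqrt s}Z(x,y)\nu_{n+s}(y).
\]
Sum the equality over $x$. By \eqref{eq:cov} and the second bound of Lemma \ref{lem:kernel},
the variance of $Y_n/Y_{n+s}$ given $\cG_{n+s}$ is at most $C(\cE-1)$. We apply
\eqref{eq:chen} conditionally, with $q=-1$:
\begin{equation}\label{eq:inv}
\IE\big[\bar Y_{n+s}/Y_n\,\big|\,\cG_{n+s}\big]\le1+C(\cE-1).
\end{equation}
Let $r(\zeta)=\sum_{k\le s}\sqrt{s/k}\,\|p_k*\zeta\|_2^2$. The second moment version of
\eqref{eq:cov}, together with \eqref{eq:smooth}, gives $\IE[r(\zeta)\,|\,\cG_{n+s}]\le C\cE$.
Moreover $R_s(\nu_n)\le(1+r(\zeta))(1+Y_{n+s}/Y_n)^2$. By Jensen's inequality, \eqref{eq:inv}
and \eqref{eq:E},
\[
\IE[\log R_s(\nu_n)\,|\,\cG_{n+s}]\le C+3\log\cE\le C+\tfrac12\log R_s(\nu_{n+s}).
\]
For $n\ge N$ we have $\nu_n=\gamma$, and $R_s(\gamma)\le C$. Backward induction proves the first
claim. The second then follows from \eqref{eq:inv} and \eqref{eq:E}.

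\smallskip
\emph{Step 2: flatness.} The variable $Y_n$ has the law of $\sum_x\gamma(x)W_{(N-n)_+}(x)$,
which is a martingale in the length. Hence $\IE[\log Y_n]\le\IE[\log Y_{n+s}]$. On the other
hand, \eqref{eq:inv}, \eqref{eq:E} and Step 1 give
$\IE[\log\bar Y_{n+s}]\le\IE[\log Y_n]+C\eps_s$. Therefore
$\IE[\log(\bar Y_n/Y_n)]\le C\eps_s$ for $n\ge s$.

Let $\chi(u)=u-1-\log u\ge0$. Since $\bar Y_n=\sum_zp_s(z)Y_n(z)$, and $\IE[\log Y_n(z)]$ does
not depend on $z$, the last inequality reads
\[
\IE\Big[\sum_zp_s(z)\,\chi\big(Y_n(z)/\bar Y_n\big)\Big]\le C\eps_s .
\]
The function $\log Y_n(\cdot)$ is $s^{-1/2}$-Lipschitz. So if $\bar Y_n/Y_n\ge11/10$, the terms
with $|z|\le\sqrt s/20$ contribute at least $c$ to the sum. It follows that
$\IP(\bar Y_n/Y_n\ge11/10)\le C\eps_s$.

For $y\neq0$ we have $|y+z|\le|y|+z\cdot y/|y|+|z|^2/(2|y|)$. If $|y|\ge\rho\sqrt s$, this gives
\[
\frac{(p_s*\gamma)(y)}{\gamma(y)}\ge E\Big[\cosh\frac{S_s\cdot y}{|y|\sqrt s}\Big]-\frac C\rho
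\ge\frac54-\frac C\rho\ge\frac65 ,
\]
for a large absolute constant $\rho$. Thus $\bar Y_n/Y_n\ge\frac65\,\nu_n(|y|\ge\rho\sqrt s)$.
When $\bar Y_n/Y_n<11/10$, we get $\nu_n(|y|<\rho\sqrt s)\ge1/12$. On this ball
$p_s\ge c\gamma$ by the local limit theorem, so $\langle p_s,\varphi_n\rangle\ge c\,Y_n$.
\end{proof}

Step 2 bounds a spatial gradient through the evolution of the mean height. A similar device
is used for the stochastic Burgers equation by Dunlap, Graham and Ryzhik \cite{DGR}.

\begin{proof}[Proof of Proposition \ref{prop:dec}]
If $t$ is odd, translate $\mu$ and $p_t$ by the same unit vector; this does not change the law
of the ratio. Since $\Lambda_t(p_t)\le C$, it is then enough to compare measures $\mu$ on $\Ze$
with $\Lambda_t(\mu)\le M$, for a larger $M$, with one common reference. Fix an integer $D$,
and take $s=2Dt$. Write
\[
\langle\mu,\varphi_t\rangle=\langle p_s,\varphi_{t+s}\rangle
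+\langle\mu*p_s-p_s,\varphi_{t+s}\rangle+\Xi(0),
\]
where $\Xi(z):=\sum_x\mu(x)(\varphi_t-p_s*\varphi_{t+s})(x+z)$. By \eqref{eq:rw},
\[
|p_s(y-x)-p_s(y)|\le C\frac{|x|}{\sqrt s}\,e^{|x|/\sqrt s}\,\gamma(y).
\]
So the middle term is at most $CMD^{-1/2}Y_{t+s}$ in absolute value.

To bound $\Xi(0)$, let $\bar\mu$ be the probability measure proportional to
$\mu(x)e^{|x|/\sqrt s}$. The normalizing constant lies in $[1,M]$. By the Cauchy--Schwarz
inequality, $\|p_k*\bar\mu\|_2^2\le CMk^{-1/2}\|p_k*\mu\|_2$. A second application bounds the sum
of these terms over $k\le t$ by $CM^{3/2}$, while the terms with $t<k\le s$ sum to at most
$C\log(2D)$. Hence $\cE_s(\bar\mu)\le1+C_{M,D}\,\eps_s$, by \eqref{eq:energy}.

The law of $\Xi(z)/Y_{t+s}(z)$ does not depend on $z\in\Ze$. For $|z|^2\le s$ we have
$Y_{t+s}(z)\ge Y_{t+s}/e$ and
\[
\varphi_{t+s}(y)\le Cs\,Y_{t+s}\,\nu_{t+s}(y)\,e^{|x|/\sqrt s}e^{|y-x-z|/\sqrt s}
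\qquad\text{for all }x,y\in\Ze .
\]
We average over these $z$, condition on $\cG_{t+s}$, and use \eqref{eq:cov} with the first bound
of Lemma \ref{lem:kernel}:
\[
\IE\Big[\frac{\Xi(0)^2}{Y_{t+s}^2}\Big]
\le\frac Cs\sum_{|z|^2\le s}\IE\Big[\frac{\Xi(z)^2}{Y_{t+s}^2}\Big]
\le CM^2\,\IE\big[\cE_s(\bar\mu)\cE_s(\nu_{t+s})-1\big]\le C_{M,D}\,\eps_s .
\]
The last step uses \eqref{eq:E} and Lemma \ref{lem:flat}. Now $\eps_s\to0$ by \eqref{eq:eps},
so $\langle p_s,\varphi_{t+s}\rangle\ge c\,Y_{t+s}$ with probability tending to one. Therefore
\[
\frac{\langle\mu,\varphi_t\rangle}{\langle p_s,\varphi_{t+s}\rangle}
=1+O(MD^{-1/2})+o_{\IP}(1),
\]
uniformly in $N$ and $\mu$. Since $D$ is arbitrary, the first claim follows. Finally, $\mu_t$
is independent of $\varphi_t$, and $\Lambda_t(\mu_t)$ is tight by Lemma \ref{lem:end} with
$q=0$. So \eqref{eq:dec} follows from \eqref{eq:split}.
\end{proof}

\section{Proof of Theorem \ref{thm:decay}}\label{sec:decay}
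The variance bound follows from \eqref{eq:chen} and Theorem \ref{thm:second}. If
$\ell\le N=o(\ell\log\log\ell)$, then $\lambda_N^2\sim\log\log\ell$, and $\dd_N=o(\lambda_N^2)$ by
Proposition \ref{prop:defect}. So the last assertion follows from Theorem
\ref{thm:general}(b),(c). It remains to prove \eqref{eq:decay}.

\subsection{The upper bound}
We follow the scheme of fractional moments, change of measure and coarse graining of
\cite{Lac10,BCT,BC}. The test statistic is a sum of partition functions over disjoint time
slabs.

\begin{lemma}\label{lem:frac}
For every $\delta>0$ there is $C_\delta$ with the following property. For small $\beta$, there is
an integer $T\in[\ell,C_\delta\ell]$ such that $\IE[Z_{0,T}(\mu)^{1/2}]\le\delta$ for every
probability measure $\mu$ whose support has diameter at most $\sqrt T$.
\end{lemma}

\begin{proof}
We choose large constants $\rho$, $k$ and $J\in\mathbb N$, in this order; in this proof $C$ does
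not depend on them. Let $n\in[k\ell,k\ell+2]$ be even, $T=Jn$, and
$B=\{x\in\Ze:|x|\le\rho\sqrt T\}$. By translation, we may assume that $\mu$ is carried by
$\{x\in\Ze:|x|\le\sqrt T\}$. Put
\[
\Psi:=\sum_{j=0}^{J-1}\sum_{x\in B}\big(Z_{jn,(j+1)n}(\delta_x)-1\big).
\]
By \eqref{eq:uw}, \eqref{eq:far} and \eqref{eq:eps} with $t=2\ell/3$, for small $\beta$,
\[
\Var(\Psi)\le J|B|\sum_{|x|\le2\rho\sqrt T}(u_n(x)-1)
\le CJ|B|\,e^{3k/2}\Big(\ell+\frac{\rho^2T}{\log\ell}\Big)
\le C\rho^2k\,e^{3k/2}J^2\ell^2 .
\]

Under the measure $Z_{0,T}(\mu)\,d\IP$, the environment has the law of
$\omega^*(i,y)=\omega(i,y)+\beta h(y-S_i)$, $i\le T$, where $S$ is an independent walk started
from $\mu$. We mark with a star the quantities computed in $\omega^*$. Since $h\ge0$, every
partition function increases under this shift. The variables
\[
\Delta_j:=\sum_{x\in\Ze,\,|x-S_{jn}|^2\le\ell}
\big(Z^*_{jn,(j+1)n}(\delta_x)-Z_{jn,(j+1)n}(\delta_x)\big)\ge0
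\]
are i.i.d. Their mean is $\sum_{|x|^2\le\ell}(u_n(x)-1)$. By Theorem \ref{thm:second}, this is at
least $c_2\ell e^k$ for large $k$, with $c_2$ independent of $k$. By translation invariance and
\eqref{eq:mom}, their second moment is at most
\[
\IE\Big[W_n\Big(\sum_{|x|^2\le\ell}W_n(x)\Big)^2\Big]
\le\frac C\ell\,\IE\Big[\Big(\sum_{|x|^2\le4\ell}W_n(x)\Big)^3\Big]\le C_k\ell^2 ,
\]
where the sums run over $\Ze$.

If $\max_{i\le T}|S_i|\le(\rho-1)\sqrt T$, then $\Psi^*\ge\Psi+\sum_j\Delta_j$. Let
$\tau=c_2J\ell e^k/4$. The inequalities of Chebyshev and Doob give
\[
\IP(|\Psi|\ge\tau)\le C\rho^2ke^{-k/2},\qquad
\IE[Z_{0,T}(\mu);\Psi<\tau]\le\frac C{\rho^2}+C\rho^2ke^{-k/2}+\frac{C_k}J .
\]
Both bounds can be made arbitrarily small. By the Cauchy--Schwarz inequality,
$\IE[Z_{0,T}(\mu)^{1/2}]$ is at most the sum of their square roots.
\end{proof}

Tile the plane by squares $\square$ of diameter $\sqrt T$. If $\mu$ is carried by one square,
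then
\[
\sum_\square\IE[Z_{0,T}(\mu;\square)^{1/2}]
\le\sum_\square\min\big(\delta,P_\mu(S_T\in\square)^{1/2}\big)\le e^{-1},
\]
provided $\delta$ is a small absolute constant. By subadditivity of the square root and
independence in time, we get
$\IE[Z_{0,n}(\mu)^{1/2}]\le e^{-\lfloor n/T\rfloor}\sum_\square\mu(\square)^{1/2}$ for all $\mu$
and $n$.

Let $s=\lfloor c_0\ell\rfloor$. As $s\le T$, we have
$\sum_\square\mu_s(\square)^{1/2}\le C\Lambda_s(\mu_s)^{1/2}$. By Jensen's inequality and Lemma
\ref{lem:end},
\[
\IE[\log W_N]\le\IE[\log W_s]+2\log\IE[Z_{s,N}(\mu_s)^{1/2}]\le\IE[\log W_s]-cN/\ell+C .
\]
Finally, $\IE[\log W_s]=-\frac12\log\log\ell+O(1)$ by \eqref{eq:chen}, Proposition
\ref{prop:defect} and Theorem \ref{thm:second}. This proves the upper bound in \eqref{eq:decay}.

\subsection{The lower bound}
Inequality \eqref{eq:chen} gives $\IE[\log W_N]\ge-\lambda_N^2/2$. We improve on it by
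truncating the second moment. That moment is carried by pairs of walks that stay within
distance of order $\sqrt\ell$ of each other. On long time scales such walks have only half the
usual variance, so we can exclude them by asking each walk to diffuse normally.

\begin{lemma}\label{lem:trunc}
There is $C_1$ such that, for $N\ge C_1\ell$, there is a set $\mathcal A$ of $N$-step paths with
\[
P(S\in\mathcal A)\ge\tfrac1{100},\qquad
E_0^{\otimes2}[e^{L_N};S\in\mathcal A]\le C(\log\ell)\,e^{(1-c)N/\ell}.
\]
\end{lemma}

\begin{proof}
Let $\delta=10^{-3}$ and $t=\ell/(1+\delta/6)$. By \eqref{eq:far} and \eqref{eq:eps}, there is a
constant $M$ such that $w_t(x)\le2$ for $|x|^2\ge M\ell$. From the definition of $w_t$,
\[
e^{-1/t}\sum_yQ_1(x,y)w_t(y)=w_t(x)-(1-e^{-1/t})
\le w_t(x)\exp\Big(-\frac{\one_{|x|^2\ge M\ell}}{3\ell}\Big).
\]
Let $H=\#\{0\le k<N:|X_k|^2\ge M\ell\}$. Iterating, and using $w_t\ge1$, we get
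$E_0^{\otimes2}[e^{L_N+H/(3\ell)}]\le e^{N/t}w_t(0)$. Hence
\begin{equation}\label{eq:ev1}
E_0^{\otimes2}[e^{L_N};H\ge\delta N]\le C(\log\ell)\,e^{(1-\delta/6)N/\ell}.
\end{equation}

Let $n=\lceil10^6M\ell\rceil$ and $N\ge20n$. Let $F(z)=\min(|z|^2,5)$, which is $5$-Lipschitz, and
\[
I(S):=\sum_{k=0}^{N-n-1}F\Big(\frac{S_{k+n}-S_k}{\sqrt n}\Big),\qquad
\mathcal A:=\{I\ge0.8\,N\}.
\]
We have $F(z)\ge|z|^2-|z|^4/20$ and $E|S_n|^4\le2n^2$. So $E[I(S)]\ge0.9(N-n)\ge0.85N$. Since
$I\le5N$, it follows that $P(S\in\mathcal A)\ge1/100$.

Let $\bar S=(S+S')/2=S-X/2$. If $H<\delta N$, all but $2\delta N$ terms of $I(S)$ and
$I(\bar S)$ differ by at most $5\sqrt{M\ell/n}$. Thus $I(S)\le I(\bar S)+0.02N$ on this event.

Given the path $X$, the increments of $\bar S$ are independent and symmetric. Their squared
norms $1-|X_i-X_{i-1}|^2/4$ are functions of $X$, and are i.i.d.\ with mean $1/2$. Let $U$ be the
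sum of the first $N$ of them. By Hoeffding's inequality, for small $\beta$,
\begin{equation}\label{eq:ev2}
E_0^{\otimes2}[e^{L_N};U\ge0.6N]\le e^{\beta^2N-cN}\le1 .
\end{equation}
Moreover $E^{\otimes2}[I(\bar S)\,|\,X]\le U$. Given $X$, the terms of $I(\bar S)$ with $k$ in a
fixed residue class modulo $n$ are bounded and independent. H\"older's inequality over the $n$
classes and Hoeffding's lemma give $P^{\otimes2}(I(\bar S)\ge U+0.1N\,|\,X)\le e^{-cN/n}$. As
$L_N$ is a function of $X$,
\begin{equation}\label{eq:ev3}
E_0^{\otimes2}[e^{L_N};I(\bar S)\ge U+0.1N]\le u_N(0)\,e^{-cN/n}
\le C(\log\ell)\,e^{(1-c')N/\ell},
\end{equation}
by Theorem \ref{thm:second} with a small enough parameter. Outside the three events in
\eqref{eq:ev1}--\eqref{eq:ev3} we have $I(S)\le0.72N$, so $S\notin\mathcal A$.
\end{proof}

Let $Z$ be the normalized partition function of the walk conditioned on $\mathcal A$. Then
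$\IE[Z]=1$, $W_N\ge Z/100$ and $\IE[Z^2]\le10^4E_0^{\otimes2}[e^{L_N};S\in\mathcal A]$. By
\eqref{eq:chen},
\[
\IE[\log W_N]\ge-\tfrac12\log\IE[Z^2]-C\ge-\tfrac12\log\log\ell-\tfrac12(1-c)N/\ell-C .
\]
For $\ell\le N<C_1\ell$, the bound $\IE[\log W_N]\ge-\lambda_N^2/2$ is sufficient. This completes
the proof of Theorem \ref{thm:decay}. \qed

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:bessel}}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:clt}]
Since $\lambda_t^2\le\beta^2t$, we have $t\to\infty$. Taking $N=t$ shows that (iii) implies (ii).

\smallskip
\emph{(ii) implies (i).} The variable in (ii) has variance at most $1$, by \eqref{eq:chen}. So if
it converges in law to $\cN(0,1)$, its mean tends to $0$. For $t\ge\ell$, Theorems
\ref{thm:decay} and \ref{thm:second} give
\[
\IE[\log W_t]+\tfrac12\lambda_t^2\ge c\,t/\ell-C,\qquad \lambda_t^2\le\log\log\ell+Ct/\ell .
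\]
Hence the mean stays bounded away from $0$ along any subsequence on which
$t/(\ell\sqrt{\log\log\ell})$ does.

\smallskip
\emph{(i) implies (iii).} Let $N=N(\beta)\ge t$ be arbitrary. It suffices to find, along a further
subsequence of any given subsequence, times $s\le t$ such that
\begin{equation}\label{eq:goal}
\frac{\log W_s+\lambda_t^2/2}{\lambda_t}\cvlaw\cN(0,1),\qquad
\log\frac{W_N}{W_{t,N}}=\log W_s+o_{\IP}(\lambda_t).
\end{equation}
Indeed, $W_s$ is independent of $\cG_t$. So the conditional law of
$(\log(W_N/W_{t,N})+\lambda_t^2/2)/\lambda_t$ converges weakly to $\cN(0,1)$ in probability, and
almost surely along subsequences. Given $\cG_t$, the ratio $W_N/W_{t,N}$ satisfies the
assumptions of Theorem \ref{thm:general}. Part (c) and bounded convergence then give (iii).

If $t/\ell\to0$, take $s=t$. Then $\dd_t\to0$ by Proposition \ref{prop:defect}, and \eqref{eq:goal}
follows from Theorem \ref{thm:general}(a) and \eqref{eq:dec}.

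Otherwise we may assume that $t/\ell$ is bounded below. By (i) and Theorem \ref{thm:second},
$\lambda_t^2\sim\log\log\ell$ and $t/\ell=o(\lambda_t)$. Choose an even $s$ with $s/\ell\to0$ and
$t/s=o(\lambda_t)$. Then
\[
0\le\lambda_t^2-\lambda_s^2\le C+2t/\ell+\log\log(e+\ell/s)=o(\lambda_t).
\]
By the previous case applied to $s$, it only remains to show that
$\log(W_{s,N}/W_{t,N})=o_{\IP}(\lambda_t)$. The ratio has mean one, so Markov's inequality gives
the upper bound. For the lower bound, let $j=\lceil t/s\rceil$ and write, in the notation of
Section \ref{sec:dec},
\[
\frac{W_{t,N}}{W_{s,N}}=\frac{W_{t,N}}{W_{js,N}}\cdot
\frac{\langle p_{js},\varphi_{js}\rangle}{Y_{js}}\cdot
\prod_{i=1}^{j-1}\frac{Y_{(i+1)s}}{Y_{is}}\cdot\frac{Y_s}{\langle p_s,\varphi_s\rangle}.
\]
The first factor has mean one. The second is at most $C^j$, because $p_s\le C\gamma$ and
$p_s*\gamma\le C\gamma$. By Lemma \ref{lem:flat}, the positive part of the logarithm of the product
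has mean at most $Cj$, and the last factor is at most $C$ with probability tending to one. Since
$j=o(\lambda_t)$, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bessel}]
Let $z<z_a$ and $t=N^{\xi+o(1)}$. Then $\beta_N$ has the form \eqref{eq:CCD} with $(t,z+o(1))$ in
place of $(N,\hat\beta)$. The second moment is monotone in $\beta$, so the first limit in
\eqref{eq:CCDthm} gives $\lambda_t^2\to\sigma^2(z)\in(0,\infty)$. By Theorem \ref{thm:second},
$t/\ell\to0$. The first claim now follows from Theorem \ref{thm:clt}.

If $z\ge z_a$, let $t=\lfloor N^\xi\rfloor$ and $t'=\lfloor N^{\xi'}\rfloor$, where
$z'=\hat\beta\,\xi'^{(a+2)/2}<z_a$. Then $W_N/W_{t,N}$ is the product of $W_N/W_{t',N}$ and a
positive variable of mean one. The log-normal limit of the first factor tends to $0$ in
probability as $z'\uparrow z_a$, which proves the second claim.

For the last claim, take $t=\lfloor|x_N|^2/4\rfloor$. The endpoint distribution at time $t$ of the
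polymer started from $x_N$ has tight $\Lambda_t$, by Lemma \ref{lem:end} and translation
invariance. Proposition \ref{prop:dec} therefore gives
\[
\frac{W_N(x_N)}{W_N(0)}=(1+o_{\IP}(1))\,\frac{W_t(x_N)}{W_t(0)} .
\]
Both $W_t(x_N)$ and $W_t(0)$ converge to the log-normal law with parameter $\sigma^2(z)$. They are
increasing functions of nonnegatively correlated Gaussian variables, hence associated
\cite{Pitt}. For associated variables $U,U'$, Newman's inequality \cite{New} states that
\[
\big|\IE[e^{i(bU+b'U')}]-\IE[e^{ibU}]\,\IE[e^{ib'U'}]\big|\le|bb'|\Cov(U,U').
\]
Here the covariance is $u_t(x_N)-1\le C\eps_t\to0$, by \eqref{eq:uw} and \eqref{eq:far}. So the two
limits are independent.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:open}
\begin{itemize}
\item We do not identify the limit law of $\log W_N$ itself when $N/\ell$ is at least of order
$\log\log\ell$, and in particular when $\hat\beta>z_a$. Theorem \ref{thm:clt}(iii) with
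$t=\lfloor\ell\rfloor$ shows that it is then approximately the sum of a Gaussian variable, of
variance $\log\log\ell+O(1)$, and the independent term $\log W_{t,N}$. Its fluctuations are thus at
least of order $\sqrt{\log\log\ell}$. One expects the second term to be governed by the $2+1$
dimensional KPZ universality class.
\item For the same reason, the range $N=o(\ell\log\log\ell)$ for the central limit theorem centered
at $\IE[\log W_N]$ is presumably not optimal, in contrast with the range in Theorem \ref{thm:clt}.
\item We have not determined the limit of $-\ell(\beta)\mathtt F(\beta)$. In view of \cite{CRW}, it
should not depend on $h$. By Theorem \ref{thm:decay}, every limit point lies in $(0,\frac12)$.
\item Gaussianity enters through the replica formula, the convexity in Theorem \ref{thm:general} and
the shift in Lemma \ref{lem:frac}. We do not treat other environments.
\end{itemize}

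\end{document}
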